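\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Individualization-refinement on groups]{Individualization-refinement on groups and strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct groups of order $n$ on which every individualization-refinement algorithm, in the model of Neuen and Schweitzer, has a search tree of size $n^{\Omega(\log n)}$. The bound holds even if the algorithm is given the full automorphism group and may use Weisfeiler-Leman refinement of dimension a small multiple of $\log n$. It matches the enumeration of generators up to the constant in the exponent. We deduce the same lower bound for strongly regular graphs and for Steiner triple systems. We also show that, over every field, refuting the isomorphism of two groups in the polynomial calculus may require degree $\Omega(\log n)$.
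\end{abstract}

\maketitle

\section*{Introduction}

Individualization-refinement is the method behind the standard programs for isomorphism testing and canonical labelling of finite structures \cite{MP}. Groups, Latin squares, Steiner triple systems and strongly regular graphs are classical test cases for it, since their regularity leaves refinement little to work with. For the first three, Miller \cite{Mi}, following an observation of Tarjan, obtained the running time $n^{\log_2 n+O(1)}$ by individualizing a set of generators. In this paper we ask whether a better strategy could make the method polynomial on these classes, or could at least bring it down to $n^{o(\log n)}$.

An algorithm of this kind colours the elements of a structure by a refinement procedure, selects a colour class, and branches over its elements until all colours are different. The resulting tree is pruned by comparing invariants of its nodes and by using automorphisms. A lower bound for the method has to cover every way of making these choices. Defeating the refinement procedure is not enough. The graphs of Cai, F\"urer and Immerman \cite{CFI} defeat Weisfeiler-Leman refinement, but their many automorphisms allow most of the tree to be pruned.

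For general graphs the question has been settled. Miyazaki \cite{My} proved an exponential lower bound for a particular algorithm. Neuen and Schweitzer \cite{NS} proved one for all algorithms whose choices are no finer than Weisfeiler-Leman refinement of fixed dimension, using the multipedes of Gurevich and Shelah \cite{GS}. These constructions do not transfer directly to groups, where a single element can encode a whole set of vertices. Indeed, Brachter and Schweitzer \cite{BS} found that groups built from the graphs of \cite{CFI} are distinguished in bounded dimension. For strongly regular graphs it was recently shown that, apart from the standard exceptions, fixing $O(\log n)$ suitable vertices destroys all automorphisms \cite{SRG}, but this does not determine the size of a search tree. We know of no earlier superpolynomial lower bound in the model of \cite{NS} for any of the four classes.

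We show that the method cannot do better than $n^{\Omega(\log n)}$ on any of them. For every prime $p$ we construct $p$-groups of class two and order $n$ whose search trees have at least $n^{c\log_p n}$ nodes, no two of them related by an automorphism (Theorem \ref{thm groups}). Here $c>0$ is an absolute constant, and the choices of the algorithm may be based on counting logic with up to $c\log_p n$ variables. The Latin square graphs of these groups give the result for strongly regular graphs (Theorem \ref{thm srg}), and the groups with $p=3$ give it for Steiner triple systems (Theorem \ref{thm sts}).

The groups are built from two representations $Y$ and $N$ of the quiver with two vertices and seven parallel arrows. Both $Y$ and the dual of $N$ expand small subspaces almost perfectly. The obstruction to extending a partial homomorphism from $Y$ to $N$ is detected by a character, and a nontrivial character would violate the expansion of the dual of $N$. Hence homomorphisms exist in abundance on small parts of $Y$, although $\Hom(Y,N)=0$. In the group they look like automorphisms to the refinement procedure, but they cannot be used for pruning.

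Twisting the construction by an extension class gives pairs of non-isomorphic groups. A Fourier transform along $N$ shows that the polynomial calculus needs degree $\Omega(\log n)$ to refute their isomorphism over any field of characteristic different from $p$ (Theorem \ref{thm pc}). Degree bounds were previously obtained for graphs in \cite{BG} and for tensors in \cite{GGPS}.

These are lower bounds for particular methods and not for the isomorphism problem itself. For odd $p$ our groups have exponent $p$, and such groups can be tested in time $n^{o(\log n)}$ by the algebraic algorithm of Sun \cite{Su1}; see \cite{GIQS,Su2} for further groups of class two. Our result shows that individualization-refinement cannot match that running time.

In \S\ref{sec trees} we recall the model. In \S\ref{sec modules} we introduce the modules $Y$ and $N$, and in \S\ref{sec sections} we prove the extension property. The groups are defined in \S\ref{sec groups}. In \S\ref{sec main} we bound their search trees and treat strongly regular graphs and Steiner triple systems, and \S\ref{sec pc} deals with the polynomial calculus. The existence of $Y$ and $N$ is proved in \S\ref{sec appendix} (Appendix A).

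\section{Search trees} \label{sec trees}

\subsection{Equivalence of tuples}
Let $X$ be a finite structure and let $\bar u,\bar v$ be tuples of elements of the same length. We write $\bar u\equiv_k\bar v$ if $(X,\bar u)$ and $(X,\bar v)$ satisfy the same sentences of first order logic with counting quantifiers and $k$ variables. The entries of the tuples are constants and do not use up variables. In a group we take all equations between words as atomic formulas. Equivalent tuples cannot be separated by individualizing their entries and running the Weisfeiler-Leman algorithm of dimension $k-1$ \cite{CFI}.

We will use Hella's description of this relation \cite{He}. Two players have $k$ pairs of pebbles and two copies of $X$. In each round Spoiler lifts a pair of pebbles, Duplicator chooses a bijection $\beta:X\to X$, and Spoiler places the pair on some $x$ and on $\beta(x)$. Then $\bar u\equiv_k\bar v$ if and only if Duplicator can ensure at all times that $\bar u$ with the pebbled elements of the first copy, and $\bar v$ with those of the second, satisfy the same atomic formulas.

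A tuple $\bar v$ is called \emph{$k$-discrete} if $\bar vx\equiv_k\bar vy$ implies $x=y$.

\subsection{Individualization and refinement}
The nodes of a search tree are tuples, and the root is the empty tuple. A \emph{refinement operator} assigns to each node $\bar u$ a colouring of $X$. If all colours are different, then $\bar u$ is a leaf. Otherwise a \emph{cell selector} picks a colour that occurs more than once, and the children of $\bar u$ are the tuples $\bar ux$ with $x$ of this colour. A \emph{node invariant} is used to discard, level by level, the nodes on which it is not minimal.

Following \cite{NS}, we consider algorithms in which these data respect $\equiv_k$. This means that the colour of $x$ at $\bar u$ depends only on the class of $\bar ux$, while the selected colour, the invariant and the property of being a leaf depend only on the class of $\bar u$. Every leaf is then $k$-discrete. By induction on the level, the set of retained nodes is a union of classes. The algorithm has to visit every retained node, except that it may skip images of visited nodes under automorphisms. We keep only the following features of this model.

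\begin{definition}
A \emph{$k$-invariant search tree} for $X$ is a set of tuples that is closed under initial segments and under $\equiv_k$, and that contains a $k$-discrete tuple. Its \emph{cost} is the number of orbits of $\Aut(X)$ on it.
\end{definition}

\section{Kronecker modules} \label{sec modules}

Fix a prime $p$ and put $A=\F_p^7$. All vector spaces are finite dimensional over $\F_p$. We let $m$ be larger than a suitable absolute constant, and we put
$$\ell=\lfloor m/252\rfloor .$$

\subsection{Objects}
A \emph{module} $X$ consists of vector spaces $X_1,X_2$ and linear maps $e_1,\dots,e_7:X_1\to X_2$. Its \emph{type} is $(\dim X_1,\dim X_2)$. For $a\in A$ and $x\in X_1$ we write $ax=\sum a_ie_ix$. For a subspace $U\subseteq X_1$ we put
$$AU=\sum_i e_iU,\qquad \Rel(U)=\Big\{(u_1,\dots,u_7)\in U^7:\sum_i e_iu_i=0\Big\},$$
so that $\dim AU=7\dim U-\dim\Rel(U)$. A submodule is a pair of subspaces $P=(P_1,P_2)$ with $AP_1\subseteq P_2$.

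\subsection{Morphisms}
A homomorphism $f:X\to X'$ is a pair of linear maps $f_j:X_j\to X'_j$ with $f_2e_i=e_if_1$ for all $i$. The \emph{dual} of $X$ is the module $X^*=(X_2^*,X_1^*)$ with the transposed maps. Duality exchanges submodules and quotients.

\subsection{Sparse and stable modules}

\begin{definition}
A module $X$ of type $(m,2m)$ is \emph{sparse} if
$$\dim\Rel(U)<\tfrac23\dim U\qquad\text{for all } U\subseteq X_1 \text{ with } 0<\dim U\le 6\ell .$$
It is \emph{stable} if $\dim P_2>2\dim P_1$ for every submodule $P$ other than $0$ and $X$.
\end{definition}

Sparseness is a form of lossless dimension expansion, cf.\ \cite{GRX}, and stability is that of King \cite{Ki}. Random modules have both properties. More precisely, we prove the following in Appendix A.

\begin{proposition} \label{prop exist}
There are modules $Y$ and $N$ such that $Y$ and $N^*$ are sparse and stable of type $(m,2m)$, and $\Hom(Y,N)=0$.
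\end{proposition}

We fix such a pair for the rest of the paper. Note that $N$ has type $(2m,m)$.

\begin{lemma} \label{lem rigid}
The modules $Y$ and $N$ have the following properties.
\begin{enumerate}
\item $AY_1=Y_2$ and $AN_1=N_2$.
\item Every nonzero $a\in A$ acts injectively on $Y_1$.
\item $\Hom(N,Y')=0$ for every stable module $Y'$ of type $(m,2m)$.
\item $|\Aut(Y\oplus N)|\le p^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stability forces the submodule $(Y_1,AY_1)$ to be $Y$. A nonzero $\xi\in N_2^*$ vanishing on $AN_1$ would give a submodule $(\F_p\xi,0)$ of $N^*$, which stability excludes.

(2) If $ay=0$ with $y\ne0$, then $(a_iy)_i$ is a nonzero element of $\Rel(\F_py)$. This contradicts sparseness.

(3) Let $I$ be the image of a homomorphism. Since $I\subseteq Y'$ we have $\dim I_2\ge2\dim I_1$. Since $I^*\subseteq N^*$ we have $\dim I_1\ge2\dim I_2$. Hence $I=0$.

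(4) Suppose that a nonzero endomorphism of $Y$ is not invertible. Then its kernel and its image both satisfy the strict inequality of stability, and adding the two gives $2m>2m$. So $\End(Y)$ is a division ring. It acts on $Y_1$ and therefore has at most $p^m$ elements. The same holds for $N^*$ and hence for $N$. Finally $\Hom(Y,N)=\Hom(N,Y)=0$.
\end{proof}

\subsection{Extensions}
For $\eps=(\eps_i)\in\Hom(Y_1,N_2)^7$ let $E^\eps$ be the module with spaces $E_j=Y_j\oplus N_j$ and maps
$$e_i(y,\nu)=(e_iy,\ e_i\nu+\eps_iy).$$
It has $N$ as a submodule and $Y$ as a quotient, and $E^0=Y\oplus N$. A \emph{section} over a submodule $P\subseteq Y$ is a pair of linear maps $s_j:P_j\to N_j$ such that
\begin{equation} \label{eq section}
s_2e_i=e_is_1+\eps_i\quad\text{on } P_1,\qquad i=1,\dots,7 .
\end{equation}
Equivalently, the graph of $s$ is a submodule of $E^\eps$. For $\eps=0$ a section is a homomorphism $P\to N$.

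\section{Local sections} \label{sec sections}

In this section $\eps$ is arbitrary. We single out a family of submodules of $Y$ along which sections can always be extended.

\subsection{Obstructions and duality}
For a module $Q$ consider the linear map
\begin{align*}
\partial:\Hom(Q_1,N_1)\oplus\Hom(Q_2,N_2)&\to\Hom(Q_1,N_2)^7,\\
(h_1,h_2)&\mapsto(e_ih_1-h_2e_i)_i .
\end{align*}
Its cokernel is the group of extensions of $Q$ by $N$ \cite{Ri}. We study it through its characters.

\begin{lemma} \label{lem ext}
Let $P\subseteq P'$ be submodules of $Y$ with quotient $Q$. Suppose that $\dim Q_1\le6\ell$ and that $\dim\Rel(U)\le\dim U$ for all $U\subseteq Q_1$. Then $\partial$ is surjective, and every section over $P$ extends to $P'$.
\end{lemma}

\begin{proof}
A linear functional on the target of $\partial$ has the form $(D_i)\mapsto\sum\operatorname{tr}(\varphi_iD_i)$ with $\varphi_i:N_2\to Q_1$. It vanishes on the image of $\partial$ if and only if
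\begin{equation} \label{eq dual}
\sum_i e_i\varphi_i=0:N_2\to Q_2\qquad\text{and}\qquad\sum_i\varphi_ie_i=0:N_1\to Q_1 .
\end{equation}
Suppose that there is a nonzero solution. Let $U\ne0$ be the sum of the images of the $\varphi_i$, and let $W\subseteq N_2^*$ be the annihilator of $\bigcap\ker\varphi_i$. By the first equation, $(\varphi_i)_i$ maps $N_2$ into $\Rel(U)$. Therefore
$$0<\dim W\le\dim\Rel(U)\le\dim U\le6\ell .$$
For $\xi\in U^*$ the tuple $(\xi\varphi_i)_i$ lies in $W^7$. By the second equation it belongs to the space $\Rel(W)$ of the module $N^*$. This tuple determines $\xi$, since the images of the $\varphi_i$ span $U$. Hence $\dim\Rel(W)\ge\dim U\ge\dim W$, which contradicts the sparseness of $N^*$. So $\partial$ is surjective.

Now extend a section over $P$ arbitrarily to linear maps $s_j:P'_j\to N_j$. The maps $D_i=e_is_1+\eps_i-s_2e_i$ vanish on $P_1$, so they are defined on $Q_1$. Choose $h$ with $\partial h=(D_i)$. Then $s-h$ satisfies \eqref{eq section} on $P'_1$ and agrees with $s$ on $P$.
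\end{proof}

\subsection{Closure}
We use a predimension in the manner of Hrushovski \cite{Hr}. For a module $P$ put
$$\delta(P)=\dim P_2-6\dim P_1 .$$
Call a submodule $P\subseteq Y$ \emph{small} if $\dim P_1\le6\ell$. For small $P$, sparseness gives
\begin{equation} \label{eq delta}
\delta(P)\ge\dim P_1-\dim\Rel(P_1)\ge\tfrac13\dim P_1 .
\end{equation}
We say that $P$ contains a set $S\subseteq Y_1\times Y_2$ if $S\subseteq P_1\times P_2$. Let $\mu(S)$ be the minimum of $\delta$ on the small submodules containing $S$, with $\mu(S)=\infty$ if there are none. A small submodule containing $S$ and attaining the minimum is a \emph{minimizer} for $S$. The function $\mu$ is monotone.

\begin{lemma} \label{lem closure}
Let $S\subseteq S'$ and $\mu(S')\le\ell$.
\begin{enumerate}
\item There is a largest minimizer for $S$, denoted by $\cl(S)$. We have $\cl(\emptyset)=0$.
\item $\cl(S)\subseteq\cl(S')$, with equality if $\cl(S)$ contains $S'$.
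\item Every nonzero submodule of $\cl(S')/\cl(S)$ has $\delta\ge1$.
\item $\mu(S\cup\{y\})\le\mu(S)+2$ for all $y\in Y_1\times Y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be minimizers for $S$ and $S'$. By \eqref{eq delta} both $P_1$ and $P'_1$ have dimension at most $3\ell$, so $P+P'$ is small. Since $P\cap P'$ contains $S$, we have $\delta(P\cap P')\ge\delta(P)$. It follows that
$$\delta(P+P')=\delta(P)+\delta(P')-\delta(P\cap P')\le\delta(P'),$$
so $P+P'$ is a minimizer for $S'$. Taking $S'=S$ gives the existence of $\cl(S)$, and the general case gives the inclusion in (2). By \eqref{eq delta} the only small submodule with $\delta\le0$ is $0$, so $\cl(\emptyset)=0$. If $\cl(S)$ contains $S'$, then $\mu(S')=\mu(S)$. In that case $\cl(S')$ is a minimizer for $S$, and so equals $\cl(S)$.

A submodule of $\cl(S')$ that properly contains $\cl(S)$ is small and is not a minimizer for $S$. This gives (3).

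For (4) write $y=(y_1,y_2)$ and adjoin $y_1$, $e_1y_1,\dots,e_7y_1$ and $y_2$ to $\cl(S)$. The result is small. The predimension grows by at most $8-6=2$ if $y_1\notin\cl(S)_1$, and by at most $1$ otherwise.
\end{proof}

\subsection{Extension of sections}
Combining the two lemmas we obtain the property on which the rest of the paper is based.

\begin{proposition} \label{prop extend}
Let $S\subseteq S'$ with $\mu(S')\le\ell$, and let $s$ be a section over $\cl(S)$. Then $s$ extends to a section over $\cl(S')$. Moreover, if $j\in\{1,2\}$ and $y\in\cl(S')_j\setminus\cl(S)_j$, then the extensions of $s$ take at least $p^m$ different values at $y$.
\end{proposition}

\begin{proof}
Put $Q=\cl(S')/\cl(S)$. Applying Lemma \ref{lem closure}(3) to the submodule $(U,AU)$ gives
\begin{equation} \label{eq strict}
\dim\Rel(U)\le\dim U-1\qquad\text{for } 0\ne U\subseteq Q_1 .
\end{equation}
So $s$ extends by Lemma \ref{lem ext}.

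Let $j=2$ and put $P=\cl(S)+(0,\F_py)$. We may extend $s$ to $P$ with any of the $p^m$ values in $N_2$ at $y$, because \eqref{eq section} imposes no new condition. Passing from $Q$ to $\cl(S')/P$ increases each $\dim\Rel(U)$ by at most one. By \eqref{eq strict}, Lemma \ref{lem ext} still applies, and each of these sections extends to $\cl(S')$.

Let $j=1$. Then \eqref{eq strict}, applied to the line spanned by $y$, shows that $e_1y\notin\cl(S)_2$. By the previous case $s_2(e_1y)=e_1s_1(y)+\eps_1y$ takes $p^m$ values. Hence $s_1(y)$ takes at least as many.
\end{proof}

\section{Groups of class two} \label{sec groups}

\subsection{Objects}
Let $G_\eps$ be the set $A\times E_1\times E_2$ with the product
$$(a,x,z)(a',x',z')=(a+a',\ x+x',\ z+z'+ax'),$$
where $ax'$ is computed in $E^\eps$. This is a group of order
$$n=p^{6m+7},$$
of class two, and of exponent $p$ if $p$ is odd. The commutator of the two elements above is $(0,0,ax'-a'x)$. By Lemma \ref{lem rigid}(1) the commutator subgroup is $E_2$.

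For $g=(a,x,z)$ we call $(a,x)$ the \emph{top} of $g$. We denote by $y(g)\in Y_1\times Y_2$ the pair formed by the $Y$-components of $x$ and $z$. We write $G=G_0$.

\subsection{Isomorphisms}
By Lemma \ref{lem rigid}(2), the conjugacy class of $(a,x,z)$ has at least $p^m$ elements if $a\ne0$. It has at most $p^7$ elements if $a=0$. An isomorphism $G\to G_\eps$ therefore induces on the tops a linear bijection of the form
$$(a,x)\mapsto(\gamma a,\ h_1x+\lambda a),$$
and on the commutator subgroups a linear bijection $h_2$. These satisfy
\begin{equation} \label{eq iso}
h_2(ax)=(\gamma a)(h_1x).
\end{equation}
Let $C\le\Aut(G)$ be the normal subgroup of automorphisms that preserve all tops. It consists of the maps $(a,x,z)\mapsto(a,x,z+\theta(a,x))$, where $\theta:A\oplus E_1\to E_2$ is any linear map.

\begin{lemma} \label{lem aut}
We have $|\Aut(G):C|\le p^{23m+49}$. Moreover, there is an $\eps$ with $G_\eps\not\cong G$.
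\end{lemma}

\begin{proof}
There are at most $p^{49}$ choices for $\gamma$ and $p^{21m}$ choices for $\lambda$. For fixed $\gamma$, two solutions $(h_1,h_2)$ of \eqref{eq iso} differ by an automorphism of $Y\oplus N$. Lemma \ref{lem rigid}(4) now gives the first claim.

The pairs of linear maps $s_j:Y_j\to N_j$ form a space of dimension $4m^2$, while $\eps$ ranges over a space of dimension $7m^2$. So we can choose $\eps$ with no section over $Y$. Suppose that $G\cong G_\eps$. By \eqref{eq iso}, $E^\eps$ is the direct sum of the submodules $h(Y)$ and $h(N)$. The module $h(Y)$ is stable, because stability does not depend on the basis of $A$. By Lemma \ref{lem rigid}(3) the projection of $N$ to $h(Y)$ is zero, and comparing dimensions gives $N=h(N)$. Then $h(Y)$ is the graph of a section over $Y$, a contradiction.
\end{proof}

\subsection{Local isomorphisms}
Let $s$ be a pair of linear maps $s_j:P_j\to N_j$ on a submodule $P\subseteq Y$. For $g=(a,x,z)\in G$ with $y(g)=(y_1,y_2)$ in $P$ we put
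$$\sigma_s(g)=(a,\ x+s_1y_1,\ z+s_2y_2)\in G_\eps .$$
If $s$ is a section, then \eqref{eq section} shows that $\sigma_s$ is an isomorphism between the subgroups of $G$ and $G_\eps$ consisting of the elements with $y(g)$ in $P$.

\begin{lemma} \label{lem game}
Let $\eps=0$. Let $\bar u$ be a tuple in $G$ and let $S=\{y(u_i)\}_i$. If $\mu(S)+2k\le\ell$, then $\bar u\equiv_k\sigma_s(\bar u)$ for every section $s$ over $\cl(S)$.
\end{lemma}

\begin{proof}
At any moment of the game let $S'$ consist of $S$ and of the $y(g)$ for the elements $g$ pebbled in the first copy. By Lemma \ref{lem closure}(4) we have $\mu(S')\le\ell$. Duplicator maintains a section $s'$ over $\cl(S')$ that extends $s$, such that $\sigma_{s'}$ takes each pebbled element to its partner. This guarantees that all equations between words are preserved in both directions.

When a pair of pebbles is lifted, the set $S'$ may shrink, and she restricts $s'$ to the new closure. For each $y\in Y_1\times Y_2$ she chooses an extension $s^y$ of $s'$ to $\cl(S'\cup\{y\})$, using Proposition \ref{prop extend}. She plays the map $g\mapsto\sigma_{s^{y(g)}}(g)$. It is a translation on each fibre of $G\to A\times Y_1\times Y_2$, and hence a bijection. If Spoiler pebbles $g$, she continues with the section $s^{y(g)}$.
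\end{proof}

\section{Lower bounds for search trees} \label{sec main}

In this section $\eps=0$, and we put $c=1/40000$. We follow an arbitrary branch of a search tree for $G$. The branch cannot end while the closure of its entries is small. Each entry that enlarges the closure multiplies the number of inequivalent nodes by at least $p^m$.

\begin{theorem} \label{thm groups}
Let $1\le k\le c\log_pn$. Every $k$-discrete tuple in $G$ has an initial segment whose $\equiv_k$-class contains at least $n^{c\log_pn}$ orbits of $\Aut(G)$. In particular, every $k$-invariant search tree for $G$ has cost at least $n^{c\log_pn}$.
\end{theorem}

\begin{proof}
Since $m$ is large we have $k\le\ell/4$. Let $\bar v=(v_1,\dots,v_t)$ be $k$-discrete. Call $v_j$ \emph{independent} if its top is not in the span of the tops of $v_1,\dots,v_{j-1}$. The statement is unchanged if we apply an automorphism to $\bar v$. Applying a suitable element of $C$, we may assume that every independent entry has third coordinate $0$.

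Put $S_j=\{y(v_1),\dots,y(v_j)\}$, and let $J\le t$ be the largest index with
$$\mu(S_J)\le\ell-2k-2 .$$
We first show that $J<t$. Suppose that $J=t$. By \eqref{eq delta} we have $\dim\cl(S_t)_2\le19\ell<2m$, so we can choose $z\in Y_2\setminus\cl(S_t)_2$. By Proposition \ref{prop extend}, the zero section over $\cl(S_t)$ has an extension $s$ to $\cl(S_t\cup\{(0,z)\})$ with $s_2z\ne0$. Put $x=(0,0,z)$. Lemma \ref{lem game} gives $\bar vx\equiv_k\bar v\sigma_s(x)$ with $\sigma_s(x)\ne x$, contrary to discreteness.

So $J<t$, and Lemma \ref{lem closure}(4) gives $\mu(S_J)\ge\ell-2k-3\ge\ell/2-3$. Call an index $j\le J$ \emph{new} if $\cl(S_{j-1})$ does not contain $y(v_j)$. By Lemma \ref{lem closure}, the value $\mu(S_j)$ increases only at new indices, and then by at most $2$. Hence there are at least $\ell/4-2$ new indices.

For $j\le J$ let
$$\Omega_j=\{\sigma_s(v_1,\dots,v_j): s\text{ a section over }\cl(S_j)\},$$
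and let $\omega_j$ be the number of $C$-orbits that meet $\Omega_j$. By Proposition \ref{prop extend} each tuple in $\Omega_{j-1}$ extends to a tuple in $\Omega_j$, so $\omega_j\ge\omega_{j-1}$. We claim that $\omega_j\ge p^m\omega_{j-1}$ if $j$ is new.

Fix a section $s$ over $\cl(S_{j-1})$ and put $\bar u=\sigma_s(v_1,\dots,v_{j-1})$. It suffices to show that the tuples $\bar u\,\sigma_{s'}(v_j)$, where $s'$ runs over the extensions of $s$ to $\cl(S_j)$, meet at least $p^m$ orbits of $C$. Write $y(v_j)=(y_1,y_2)$.
\begin{itemize}
\item Suppose that $y_1\notin\cl(S_{j-1})_1$. By Proposition \ref{prop extend}, the elements $\sigma_{s'}(v_j)$ have at least $p^m$ different tops. The group $C$ preserves tops.
\item Otherwise $y_2\notin\cl(S_{j-1})_2$, and by the same proposition there are at least $p^m$ different elements $\sigma_{s'}(v_j)$. Since $y_2\ne0$, the entry $v_j$ is not independent. The map $\sigma_{s'}$ acts linearly on tops, so the top of $\sigma_{s'}(v_j)$ lies in the span of the tops of $\bar u$. Therefore every element of $C$ that fixes $\bar u$ also fixes $\sigma_{s'}(v_j)$.
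\end{itemize}
This proves the claim, and we obtain $\omega_J\ge p^{m(\ell/4-2)}$.

By Lemma \ref{lem game} all tuples in $\Omega_J$ are equivalent to $(v_1,\dots,v_J)$. By Lemma \ref{lem aut} the number of $\Aut(G)$-orbits that they meet is at least
$$p^{m(\ell/4-2)-23m-49}=p^{m^2/1008-O(m)} .$$
Since $36c<1/1008$, this exceeds $p^{c(6m+7)^2}=n^{c\log_pn}$ for large $m$.
\end{proof}

For fixed $p$ the bound is optimal up to the constant in the exponent. Indeed, if the refinement gives distinct singleton colours to the elements of the subgroup generated by a node, then the tree has depth at most $\log_2n$. Since the multiplication table of a group is a Latin square, the theorem also applies to the isomorphism of Latin squares.

We now pass to two structures built from $G$, on both of which $\Aut(G)$ acts. We will use that an orbit of a group splits into at most $d$ orbits of a subgroup of index $d$. We will also use the following standard count. If three permutations of $G$ satisfy
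\begin{equation} \label{eq topy}
\alpha_0(g)\alpha_1(h)=\alpha_2(gh)\qquad\text{for all } g,h\in G,
\end{equation}
then $g\mapsto\alpha_0(1)^{-1}\alpha_0(g)$ is an automorphism. Together with $\alpha_0(1)$ and $\alpha_1(1)$ it determines the triple. So there are at most $n^2|\Aut(G)|$ such triples.

\subsection{Strongly regular graphs}
Take $p=2$. The Latin square graph $\Gamma$ of $G$ has vertex set $G\times G$. Distinct vertices $(g,h)$ and $(g',h')$ are adjacent if $g=g'$, $h=h'$ or $gh=g'h'$. It is strongly regular with parameters $(n^2,3n-3,n,6)$.

\begin{theorem} \label{thm srg}
There are a constant $c'>0$ and strongly regular graphs on arbitrarily many vertices $v$ such that, for $1\le k\le c'\log v$, every $k$-invariant search tree has cost at least $v^{c'\log v}$.
\end{theorem}

\begin{proof}
Call the level sets of $g$, of $h$ and of $gh$ lines. A vertex outside a line has two neighbours on it. So a clique that is not contained in a line meets every line at most twice, and it has at most four vertices. Hence automorphisms of $\Gamma$ permute the lines, and they permute the three parallel classes. Those that preserve each class are given by triples as in \eqref{eq topy}. Therefore $|\Aut(\Gamma):\Aut(G)|\le6n^2$.

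Regard a tuple of vertices as a tuple in $G$ of twice the length. Then $\equiv_{2k}$ in $G$ implies $\equiv_k$ in $\Gamma$, because Duplicator can simulate one round in $\Gamma$ by two rounds in $G$. By considering the vertices $(x,x)$ we see that a $k$-discrete tuple in $\Gamma$ is $2k$-discrete in $G$, and so also $(2k+1)$-discrete.

Apply Theorem \ref{thm groups} with $2k+1$ to this tuple, and let $\bar u$ be the resulting initial segment. If its length is odd, append the next entry $x$. For each $\bar u'\equiv_{2k+1}\bar u$ there is an $x'$ with $\bar u'x'\equiv_{2k}\bar ux$, as one sees by leaving a pebble on $x$. In either case we get a node of the tree whose class contains at least $n^{c\log_2n}$ orbits of $\Aut(G)$. The cost is therefore at least $n^{c\log_2n}/(6n^2)$.
\end{proof}

\subsection{Steiner triple systems}
Take $p=3$. Since $G$ has exponent $3$, the operation $g\circ h=gh^{-1}g$ is commutative. It is also idempotent and satisfies $g\circ(g\circ h)=h$. So the triples
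$$\{(g,0),(h,1),(gh,2)\}\qquad\text{and}\qquad\{(g,i),(h,i),(g\circ h,i)\}\quad(g\ne h\text{ in the latter})$$
form a Steiner triple system $\Sigma$ on the $3n$ points of $G\times\F_3$.

\begin{theorem} \label{thm sts}
There are a constant $c'>0$ and Steiner triple systems on arbitrarily many points $v$ such that, for $1\le k\le c'\log v$, every $k$-invariant search tree has cost at least $v^{c'\log v}$.
\end{theorem}

\begin{proof}
Let $W$ be the space of $\F_3$-valued functions on the points whose sum over each triple is zero. Evaluation maps the points into the affine hyperplane $\{\xi\in W^*:\xi(1)=1\}$. The image spans $W^*$ and is closed under $(\xi,\xi')\mapsto-\xi-\xi'$, so it is the whole hyperplane. Hence $|W|\le9n$. The function $(g,i)\mapsto i$ lies in $W$, and its stabilizer consists of triples as in \eqref{eq topy}. Therefore $|\Aut(\Sigma):\Aut(G)|\le9n^3$.

Consider two tuples of points with the same second coordinates. If their first coordinates are $\equiv_k$-equivalent in $G$, then the tuples are $\equiv_k$-equivalent in $\Sigma$, because Duplicator can use the same bijection on the three copies of $G$. In particular, a $k$-discrete tuple of points projects to a $k$-discrete tuple in $G$. Theorem \ref{thm groups} now shows that the cost is at least $n^{c\log_3n}/(9n^3)$.
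\end{proof}

\section{Polynomial calculus} \label{sec pc}

Fix $\eps$ with $G_\eps\not\cong G$, as in Lemma \ref{lem aut}. The existence of an isomorphism is expressed in variables $x_{g,h}$, with $g\in G$ and $h\in G_\eps$, by the vanishing of the polynomials
\begin{gather}
\sum_hx_{g,h}-1,\quad\sum_gx_{g,h}-1,\quad x_{g,h}^2-x_{g,h},\quad x_{g,h}x_{g,h'},\quad x_{g,h}x_{g',h}\qquad(g\ne g',\ h\ne h'), \label{eq bij}\\
x_{g,h}\,x_{g',h'}\,x_{gg',h''}\qquad(h''\ne hh'). \label{eq mult}
\end{gather}
A \emph{polynomial calculus refutation} over a field $K$ derives $1$ from these by taking linear combinations and multiplying by variables. Its degree is the largest degree of a polynomial that occurs in it.

We will expand the variables in characters. The affine equations \eqref{eq section} then become binomial relations, and the extension class appears in their coefficients. This use of the Fourier transform is due to Buss, Grigoriev, Impagliazzo and Pitassi \cite{BGIP}, and it was applied to graph isomorphism in \cite{BG}.

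\begin{theorem} \label{thm pc}
If $K$ has characteristic different from $p$, then every polynomial calculus refutation of \eqref{eq bij} and \eqref{eq mult} over $K$ has degree greater than $c\log_pn$.
\end{theorem}

\begin{proof}
We may enlarge $K$ so that it contains a primitive $p$-th root of unity. Put $D=\lfloor\ell/12\rfloor$. For large $m$ we have $D\ge\max(3,c\log_pn)$.

Let $\LL$ be the additive group of all pairs of linear maps $s_j:Y_j\to N_j$. Each $s\in\LL$ defines a bijection $\sigma_s:G\to G_\eps$. Send $x_{g,h}$ to the indicator function of $\{s:\sigma_s(g)=h\}$. This defines a ring homomorphism to the $K$-valued functions on $\LL$, and it kills the polynomials \eqref{eq bij}.

Call $S\subseteq Y_1\times Y_2$ a \emph{support} of a function $F$ on $\LL$ if $F(s)$ depends only on the values $(s_1y_1,s_2y_2)$ for $(y_1,y_2)\in S$. The functions supported by $S$ are spanned by the characters of $\LL$ supported by $S$. The \emph{weight} of a character is the least size of a support. A polynomial of degree $d$ is sent to a combination of characters of weight at most $d$.

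If $|S|\le\ell/2$, then $\mu(S)\le\ell$. Let $\LL_S$ be the set of $s\in\LL$ that restrict to a section over $\cl(S)$. By Proposition \ref{prop extend} it is a nonempty affine subspace. The same proposition shows that if $S$ supports $F$, $S\subseteq S'$ and $|S'|\le\ell/2$, then $F(\LL_S)=F(\LL_{S'})$. Passing to unions, we see that $F(\LL_S)$ is the same for all supports $S$ of size at most $3D$.

For characters $\chi,\chi'$ of weight at most $D$, write $\chi\sim\chi'$ if $\chi/\chi'$ is constant on $\LL_S$ for one, and hence every, support $S$ of $\chi/\chi'$ with $|S|\le3D$. Denote the constant by $\kappa(\chi,\chi')$. Any three such characters have a common support of size at most $3D$. So $\sim$ is an equivalence relation and $\kappa(\chi,\chi')\kappa(\chi',\chi'')=\kappa(\chi,\chi'')$.

Choose a representative $\chi_0$ in each class. Let $V$ be the kernel of the linear map $\chi\mapsto\kappa(\chi,\chi_0)\chi_0$ on the span of the characters of weight at most $D$. Then $1\notin V$. Every $F\in V$ is a combination of binomials $\chi-\kappa(\chi,\chi')\chi'$ in which $\chi\sim\chi'$ both occur in $F$. We show that every polynomial in a derivation of degree at most $D$ is sent into $V$.

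The image $F$ of a monomial \eqref{eq mult} has a support $S$ of size at most $3$. It vanishes on $\LL_S$, since $\sigma_s$ is multiplicative over $\cl(S)$ for $s\in\LL_S$. Pairwise inequivalent characters supported by $S$ have linearly independent restrictions to the affine subspace $\LL_S$. Hence $F\in V$.

Linear combinations stay in $V$. Finally, let $F\in V$ be the image of a polynomial of degree at most $D-1$. Then $F$ is a combination of binomials in characters of weight at most $D-1$. Multiplying such a binomial by a character of weight at most $1$ leaves the ratio $\chi/\chi'$ unchanged, and so gives a binomial in $V$. Thus the product of $F$ with the image of a variable lies in $V$. Since $1\notin V$, there is no refutation of degree at most $D$.
\end{proof}

Taking $p=2$ or $p=3$, we obtain the degree bound $\Omega(\log n)$ over every field.

\section{Appendix A: Random modules} \label{sec appendix}

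Here we prove Proposition \ref{prop exist}. Choose the structure maps of a module $Y$ of type $(m,2m)$ and of a module $N$ of type $(2m,m)$ uniformly and independently. Then $N^*$ has the same distribution as $Y$. We show that each required property fails with probability tending to $0$ as $m\to\infty$, uniformly in $p$.

\subsection{Sparseness}
Let $1\le t\le6\ell\le m/42$ and put $u=\lceil2t/3\rceil\le t$. There are at most $p^{tm}$ subspaces $U\subseteq Y_1$ of dimension $t$, and each $U^7$ has at most $p^{7t^2}$ subspaces of dimension $u$. The structure map $Y_1^7\to Y_2$ is a uniformly random linear map. It vanishes on a given subspace of dimension $u$ with probability $p^{-2mu}$. The probability of failure is therefore at most
$$\sum_tp^{tm+7t^2-4tm/3}\le\sum_{t\ge1}p^{-tm/6}.$$

\subsection{Stability}
A submodule $P$ that violates stability has $t=\dim P_1\ge1$. If $t<m$, we may enlarge $P_2$ to dimension $2t$. A space of dimension $d$ has at most $4p^{t(d-t)}$ subspaces of dimension $t$, so there are at most $16p^{5t(m-t)}$ such pairs $(P_1,P_2)$. Each is a submodule with probability $p^{-14t(m-t)}$. If $t=m$, then $AY_1$ lies in one of fewer than $p^{2m}$ hyperplanes, and it lies in a given one with probability $p^{-7m}$. The probability of failure is at most
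$$p^{-5m}+16\sum_{t=1}^{m-1}p^{-9t(m-t)}.$$

\subsection{Homomorphisms}
There are at most $p^{3m(u+w)}$ pairs of linear maps $f_1:Y_1\to N_1$ and $f_2:Y_2\to N_2$ of ranks $u$ and $w$. Fix such a pair. If we condition on $Y$, the equations $e_if_1=f_2e_i$ prescribe the structure maps of $N$ on the image of $f_1$. So they hold with probability at most $p^{-7mu}$. If we condition on $N$, they prescribe the structure maps of $Y$ modulo $\ker f_2$. So they hold with probability at most $p^{-7mw}$. Summing over $t=\max(u,w)\ge1$, the probability that $\Hom(Y,N)\ne0$ is at most
$$\sum_{t\ge1}(2t+1)\,p^{6mt-7mt}.$$
This completes the proof of Proposition \ref{prop exist}. \qed

\end{document}
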